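\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Hb}{\mathbb H}
\newcommand{\bR}{\mathbf R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qv}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\eps}{\varepsilon}
\let\emptyset\varnothing

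\title{Sharp hydrodynamics and fluctuations for the ABC model\\ with arbitrary boundary rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the weakly asymmetric ABC model on $\{1,\dots,N-1\}$, and its analogue with any finite number of species, when the particles at the two end points change type according to arbitrary rate matrices $Q_N$ and $\tilde Q_N$. We prove that the hydrodynamic limit in the diffusive time scale exists if and only if the resolvents $(I-NQ_N)^{-1}$ and $(I-N\tilde Q_N)^{-1}$ converge, and we express the boundary conditions through their limits. The convergence holds at the optimal rate, with Gaussian tails and with constants that depend neither on the initial state nor on the boundary rates. We also prove that the fluctuations around the hydrodynamic profile converge to a Gaussian process.
\end{abstract}

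\section{Introduction}

In the ABC model of Evans, Kafri, Koduvely and Mukamel \cite{EKKM}, each site of a one-dimensional lattice carries a particle of one of three types, and neighbouring particles are exchanged with a bias towards the cyclic order $ABC$. Clincy, Derrida and Evans \cite{CDE} found a phase transition when the bias is of order $\beta/N$, where $N$ is the size of the system. The corresponding phase diagram on a closed interval was obtained in \cite{ACLMMS}. In this weakly asymmetric regime the densities of the three species evolve, in the diffusive time scale, according to
\begin{equation}\label{eq:ABC}
\partial_t\rho^\alpha=\Delta\rho^\alpha+\beta\nabla[\rho^\alpha(\rho^{\alpha+1}-\rho^{\alpha+2})].
\end{equation}

Gon\c calves, Misturini and Occelli \cite{GMO} put the model in contact with reservoirs, in the spirit of the one-species model of \cite{BMNS}. At the left end a particle of type $\alpha$ is replaced by one of type $\alpha\pm1$ at rate $(N^{-\delta}\pm\frac{\tilde\beta}2N^{-\theta})r_{\alpha\pm1}$, where $r$ is the vector of reservoir densities, and similarly at the right end. Their main result \cite[Theorem 2.7]{GMO} is the hydrodynamic limit to \eqref{eq:ABC}, with Dirichlet or Robin boundary conditions. It requires $\theta\ge1$, and also $\tilde\beta<4/3$ when $\theta=\delta=1$, and it gives no rate of convergence. The first restriction comes from the entropy method \cite{GPV}, which needs the reservoirs to be almost reversible for a reference product measure. The second comes from the argument for uniqueness of weak solutions. The fluctuations around the hydrodynamic profile are left there as an open problem.

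Several related models have been studied. Hydrodynamic limits and large deviations were obtained for the multi-species stirring process in \cite{CRW}, and for a boundary driven weakly asymmetric Blume--Capel model in \cite{MP}. Equilibrium fluctuations of a periodic variant of the ABC model are treated in \cite{CGMO}, and non-equilibrium fluctuations of a symmetric two-species model with slow boundary in \cite{CL}. For a single species, non-equilibrium fluctuations of the weakly asymmetric exclusion process go back to \cite{DPS,DG}, and the case with reservoirs is in \cite{GLM}. Quantitative results based on sharp relative entropy bounds, for initial states close to a product measure, are in \cite{JM,LS}.

Here we remove all hypotheses on the boundary rates. We allow any finite number of species, any antisymmetric weak asymmetry, and any rate matrices $Q_N,\tilde Q_N$ at the two end points. These matrices need not be reversible or irreducible, and each entry may scale with $N$ in its own way. The results are the following.
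\begin{itemize}
\item The hydrodynamic limit exists if and only if $R_N=(I-NQ_N)^{-1}$ and its counterpart on the right converge (Corollary \ref{cor:iff}). If $R_N\to R$ and $J$ is the current, the boundary condition on the left is $(\rho-J)R=\rho$.
\item The distance to the limit, uniformly on bounded time intervals, satisfies an inequality of Dvoretzky--Kiefer--Wolfowitz type \cite{DKW} from every initial state (Theorem \ref{th:main}). Each term in the bound is of optimal order.
\item For the model of \cite{GMO} this covers every value of $\delta,\theta,\tilde\beta$ for which the process is defined (Corollary \ref{cor:ABC}). On the half-line $\theta=\delta<1$ the boundary values are in general \emph{not} the reservoir densities.
\item The fluctuation field converges to a Gaussian process in all regimes (Theorem \ref{th:clt}).
\end{itemize}

The proof uses no reference measure. We test the empirical measure against the heat semigroup whose boundary conditions are built from $NQ_N$ and $N\tilde Q_N$. The boundary rates then disappear from the drift in Dynkin's formula, and the semigroup obeys estimates that are uniform in those rates. The rates still appear in the quadratic variation, which we control by a second application of Dynkin's formula, to the square of the test function. As in the method of Da Prato and Debussche \cite{DD} for stochastic equations, the density splits into a small rough part and a regular part. The non-linear current is then replaced by a function of the density, on boxes that shrink near the boundary. For this we apply the generator to a quadratic observable whose kernel has a kink on the diagonal. The idea of reaching nearest-neighbour products through quadratic fields comes from the work of Assing \cite{A} and Jara \cite{J} on the symmetric exclusion process in equilibrium. Our constants depend on the time horizon, and we do not address the hydrostatic limit.

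The paper is organized as follows. Section \ref{sec:model} contains the model and the results. In Section \ref{sec:dynkin} we reduce the hydrodynamic limit to two estimates. The first one, which also gives tightness of the noise, is proved in Section \ref{sec:tight}. In Section \ref{sec:char} we identify the limit of the fluctuations. The second estimate, a replacement lemma, is proved in Section \ref{sec:RL}. Appendix \ref{sec:app} deals with the hydrodynamic equation.

\section{The ABC model with arbitrary boundary rates}\label{sec:model}

Fix a time horizon $T>0$, a finite set $S$ with at least two elements, and an antisymmetric real matrix $E=(E_{\alpha\gamma})_{\alpha,\gamma\in S}$. The elements of $S$ are the species, and holes count as a species. Let $N\ge\max\{4,\max|E_{\alpha\gamma}|\}$, $\Lambda_N=\{1,\dots,N-1\}$ and $\Omega_N=S^{\Lambda_N}$. A \emph{rate matrix} is a matrix indexed by $S$ with non-negative off-diagonal entries and zero row sums. Given rate matrices $Q_N$ and $\tilde Q_N$, set
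\begin{align*}
\mathcal L_Nf(\eta)={}&\sum_{x=1}^{N-2}c_x(\eta)[f(\eta^{x,x+1})-f(\eta)]
+\sum_{\gamma\in S}Q_N(\eta(1),\gamma)[f(\eta^{1\to\gamma})-f(\eta)]\\
&+\sum_{\gamma\in S}\tilde Q_N(\eta(N-1),\gamma)[f(\eta^{N-1\to\gamma})-f(\eta)],
\qquad c_x(\eta)=1+\frac{E_{\eta(x)\eta(x+1)}}{2N}.
\end{align*}
In $\eta^{x,x+1}$ the particles at $x$ and $x+1$ have been exchanged, and in $\eta^{x\to\gamma}$ the particle at $x$ has been given the type $\gamma$. We write $(\eta_t)$ for the Markov process with generator $N^2\mathcal L_N$, and $\Pb_{\mu_N}$ for its law when $\eta_0$ has law $\mu_N$.

The model of \cite{GMO} is the case $S=\{A,B,\emptyset\}$, cyclically ordered, with $E_{\alpha,\alpha\pm1}=\mp\beta$ and
\begin{equation}\label{eq:GMO}
Q_N=N^{-\delta}Q^{r}_{\kappa_N},\quad \tilde Q_N=N^{-\delta}Q^{\tilde r}_{-\kappa_N},\quad
\kappa_N=\tfrac{\tilde\beta}2N^{\delta-\theta},\quad
Q^r_\kappa(\alpha,\alpha\pm1)=(1\pm\kappa)r_{\alpha\pm1}.
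\end{equation}
Here $\tilde\beta>0$, and $r,\tilde r$ are probability vectors with positive entries. The rates are non-negative for large $N$ exactly when $\theta>\delta$, or $\theta=\delta$ and $\tilde\beta\le2$.

We use the following conventions. Densities are row vectors, test functions are column vectors, $p\cdot w=\sum_\alpha p^\alpha w^\alpha$ and $\la f,\phi\ra=\int_0^1f\cdot\phi\,du$. The same bracket is used when $f$ is a measure. Two column vectors are multiplied componentwise. The set of probability vectors on $S$ is $\mathcal P$, its vertices are the $e_\alpha$, and a \emph{profile} is a measurable map $\g:[0,1]\to\mathcal P$. The norm $|\cdot|$ of a matrix is its largest absolute row sum, so that it is the $\ell^1$ norm on rows and the maximum norm on columns. We write $\|\phi\|_{\BV}$ for the sum of $\sup|\phi|$ and the total variation of $\phi$. Unless stated otherwise, \emph{the constants $C,c>0$ depend only on $S$, $E$ and $T$}.

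For an $\R^S$-valued measure or density $\nu$ on $[0,1]$ we use the Kolmogorov norm
\[
\|\nu\|_*=\sup_{0\le u\le 1}|\nu([0,u])|,\qquad\text{for which}\qquad |\la\nu,\phi\ra|\le C\|\nu\|_*\|\phi\|_{\BV}.
\]

\subsection{Hydrodynamic equations}

Define a symmetric bilinear map $B$ and a quadratic map $F$ by
\[
B(p,q)^\alpha=\frac12\sum_{\gamma}E_{\alpha\gamma}(p^\alpha q^\gamma+q^\alpha p^\gamma),\qquad F(p)=B(p,p).
\]
If $K$ is a rate matrix, then $(I-K)^{-1}=\int_0^\infty e^{-s}e^{sK}ds$ is a stochastic matrix. Let $\mathcal R$ be the closure of the set of all these matrices. It is compact. For $\bR=(R,\tilde R)\in\mathcal R^2$ we consider the problem
\begin{equation}\label{eq:PDE}
\begin{cases}
\partial_t\rho+\nabla J=0,\qquad J=-\nabla\rho+F(\rho),\\
(\rho_t(0)-J_t(0))R=\rho_t(0),\qquad(\rho_t(1)+J_t(1))\tilde R=\rho_t(1),\\
\rho_0=\g.
\end{cases}
\end{equation}
Its space of test functions is
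\[
\cD_\bR=\big\{\phi\in H^2(0,1)^S:\ R(\phi(0)+\nabla\phi(0))=\phi(0),\ \ \tilde R(\phi(1)-\nabla\phi(1))=\phi(1)\big\}.
\]

\begin{defin}\label{def:weak}
A measurable function $\rho:[0,T]\times[0,1]\to\mathcal P$ is a weak solution of \eqref{eq:PDE} if, for all $t\le T$ and $\phi\in\cD_\bR$,
\begin{equation}\label{eq:weak}
\la\rho_t,\phi\ra=\la\g,\phi\ra+\int_0^t\big\{\la\rho_s,\Delta\phi\ra+\la F(\rho_s),\nabla\phi\ra\big\}ds.
\end{equation}
\end{defin}

The next result is proved in Appendix \ref{sec:app}. We put $|\bR-\bR'|=|R-R'|+|\tilde R-\tilde R'|$.

\begin{prop}\label{prop:PDE}
For each profile $\g$ and each $\bR\in\mathcal R^2$ there is a unique weak solution $\rho=\rho[\g,\bR]$. It has the following properties.
\begin{itemize}
\item[a)] The functions $\rho$ and $\nabla\rho$ are continuous on $(0,T]\times[0,1]$, and $\|\nabla\rho_t\|_\infty\le Ct^{-1/2}$. For every $t>0$ the boundary conditions in \eqref{eq:PDE} hold, and
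\begin{equation}\label{eq:ibp}
\frac d{dt}\la\rho_t,f\ra=\la J_t,\nabla f\ra-[J_t\cdot f]_0^1\qquad\text{for all }f\in H^1(0,1)^S.
\end{equation}
\item[b)] If $\rho'=\rho[\g',\bR']$, then $\sup_{t\le T}\|\rho_t-\rho'_t\|_*\le C(\|\g-\g'\|_*+|\bR-\bR'|)$. When $(\g',\bR')$ varies so that the right-hand side tends to zero, $\|\rho_t-\rho_t'\|_{\BV}\to0$ for each $t>0$.
\item[c)] $\max_{\alpha}\sup_{t\le T}\|\rho[e_\alpha,\bR]_t-\rho[e_\alpha,\bR']_t\|_*\ge c\,|\bR-\bR'|$.
\end{itemize}
\end{prop}

\begin{remark}\label{rem:bc}
If $R=(I-K)^{-1}$, the condition at $0$ is the Robin condition $J=\rho K$. At $1$ the corresponding condition is $J=-\rho\tilde K$. If all the rows of $R$ are equal to $r$, it is the Dirichlet condition $\rho=r$. Mixed conditions also occur: every stochastic matrix with $R^2=R$ belongs to $\mathcal R$, and it imposes $\rho R=\rho$ together with $JR=0$.

A weak solution in the sense of \cite{GMO} satisfies Definition \ref{def:weak}. In the Robin case the boundary terms of \cite[Definition 2.4]{GMO} cancel for $\phi\in\cD_\bR$. In the Dirichlet case all the components of $\phi\in\cD_\bR$ agree at each end point, and one applies \cite[Definition A.1]{GMO} after subtracting the same affine function from each of them. Thus Proposition \ref{prop:PDE} gives uniqueness for those notions too, without the condition $\tilde\beta<4/3$.
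\end{remark}

\subsection{Hydrodynamic limit}

Let $\xi_x(\eta)=e_{\eta(x)}$ and define
\[
\pi^N_t=\frac1N\sum_{x\in\Lambda_N}\xi_x(\eta_t)\,\delta_{x/N},\qquad
\bR_N=\big((I-NQ_N)^{-1},(I-N\tilde Q_N)^{-1}\big).
\]

\begin{thm}\label{th:main}
There are constants $C,c>0$, depending only on $S$, $E$ and $T$, with the following property. Let $N$, $Q_N$, $\tilde Q_N$ and $\mu_N$ be arbitrary, let $\g$ be a profile, let $\bR\in\mathcal R^2$, and put $\rho=\rho[\g,\bR]$. Then, for every $\eps>0$,
\begin{equation}\label{eq:main}
\Pb_{\mu_N}\Big(\sup_{t\le T}\|\pi^N_t-\rho_t\|_*>C\|\pi^N_0-\g\|_*+C|\bR_N-\bR|+\eps\Big)\le Ce^{-cN\eps^2}.
\end{equation}
\end{thm}

A sequence $(\mu_N)$ is \emph{associated with} $\g$ if $\la\pi_0^N,\phi\ra\to\la\g,\phi\ra$ in probability for each continuous $\phi$. We say that \emph{the hydrodynamic limit exists} if $\la\pi_t^N,\phi\ra$ converges in probability to a constant for every profile, every associated sequence, every $t\le T$ and every continuous $\phi$.

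\begin{cor}\label{cor:iff}
The hydrodynamic limit exists if and only if $\bR_N$ converges. If $\bR_N\to\bR$ and $(\mu_N)$ is associated with $\g$, then $\sup_{t\le T}\|\pi^N_t-\rho[\g,\bR]_t\|_*\to0$ in probability.
\end{cor}

For the rates \eqref{eq:GMO} let $\kappa=\lim\kappa_N$, which is $0$ if $\theta>\delta$ and $\tilde\beta/2$ if $\theta=\delta$. Put
\begin{equation}\label{eq:stat}
\mathsf s^\alpha(r,\kappa)=r_\alpha\,\frac{1+2\kappa(r_{\alpha+2}-r_{\alpha+1})+\kappa^2(1-2r_\alpha)}{1+\kappa^2\big(1-2\sum_\gamma r_\gamma^2\big)}.
\end{equation}

\begin{cor}\label{cor:ABC}
Consider the rates \eqref{eq:GMO} with $\theta>\delta$, or with $\theta=\delta$ and $\tilde\beta\le2$. Then
\[
\E_{\mu_N}\sup_{t\le T}\|\pi^N_t-\rho_t\|_*\le C\big(\E_{\mu_N}\|\pi^N_0-\g\|_*+N^{-1/2}+\epsilon_N\big),
\]
where $C$ may also depend on $r,\tilde r$, and $\rho$ solves \eqref{eq:ABC} with initial profile $\g$ and:
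\begin{itemize}
\item[a)] $\rho_t(0)=\mathsf s(r,\kappa)$, $\rho_t(1)=\mathsf s(\tilde r,-\kappa)$ and $\epsilon_N=N^{\delta-1}+|\kappa_N-\kappa|$, if $\delta<1$;
\item[b)] $J_t(0)=\rho_t(0)Q^r_\kappa$, $J_t(1)=-\rho_t(1)Q^{\tilde r}_{-\kappa}$ and $\epsilon_N=|\kappa_N-\kappa|$, if $\delta=1$;
\item[c)] $J_t(0)=J_t(1)=0$ and $\epsilon_N=N^{1-\delta}$, if $\delta>1$.
\end{itemize}
One has $\mathsf s(r,\kappa)=r$ if and only if $\kappa=0$ or $r=(\frac13,\frac13,\frac13)$.
\end{cor}

\subsection{Fluctuations}

Let $h=1/(N-2)$ and $u_x=(x-1)h$, so that $u_1=0$ and $u_{N-1}=1$. Let $\zeta_t$ be the step function equal to $\xi_x(\eta_t)$ on $[u_x,u_{x+1})$, for $1\le x\le N-2$. Then $\|\pi^N_t-\zeta_t\|_*\le C/N$.

Let $\Hb$ be the completion of $L^\infty(0,1)^S$ for the norm $\|\cdot\|_*$. Taking primitives identifies $\Hb$ with the space of continuous functions vanishing at $0$, with the uniform norm. Pairing with a function of bounded variation, and multiplication by such a function, extend to $\Hb$ by continuity. The fluctuation field is
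\[
Y^N_t=\sqrt N\,\big(\zeta_t-\rho[\g,\bR_N]_t\big)\in\Hb.
\]
We denote by $P_t$ the semigroup generated by $\Delta$ on $\cD_\bR$, see Lemma \ref{lem:kernel}. For $p\in\mathcal P$ we put $\operatorname{Cov}_p(w,w')=p\cdot(ww')-(p\cdot w)(p\cdot w')$.

\begin{thm}\label{th:clt}
Assume that $\bR_N\to\bR$ and that $Y^N_0$ converges in law in $\Hb$ to some $Y_0$. Let $\rho=\rho[\g,\bR]$. Then $Y^N$ converges in law in $D([0,T],\Hb)$ to the unique continuous solution of
\begin{equation}\label{eq:OU}
\la Y_t,\phi\ra=\la Y_0,P_t\phi\ra+2\int_0^t\la B(\rho_s,Y_s),\nabla P_{t-s}\phi\ra ds+\la\cW_t,\phi\ra,\qquad\phi\in\BV.
\end{equation}
Here $\cW$ is a continuous centred Gaussian process in $\Hb$, independent of $Y_0$. For $t\le t'$, with $\phi_s=P_{t-s}\phi$ and $\psi_s=P_{t'-s}\psi$, its covariance is
\begin{equation}\label{eq:cov}
\begin{split}
\E\big[\la\cW_t,\phi\ra\la\cW_{t'},\psi\ra\big]={}&2\int_0^t\!\!\int_0^1\operatorname{Cov}_{\rho_s}(\nabla\phi_s,\nabla\psi_s)\,du\,ds\\
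&-\int_0^t\big[J_s\cdot(\phi_s\psi_s)+\rho_s\cdot\nabla(\phi_s\psi_s)\big]_0^1\,ds.
\end{split}
\end{equation}
\end{thm}

The hypothesis on $Y_0^N$ holds for product measures with a Lipschitz profile $\g$. It also holds for deterministic configurations with $\|\pi_0^N-\g\|_*=o(N^{-1/2})$. By Proposition \ref{prop:PDE} b), one may centre at $\rho$ itself when $|\bR_N-\bR|=o(N^{-1/2})$.

\begin{remark}
The second line of \eqref{eq:cov} is the noise created by the reservoirs. It vanishes for Dirichlet and for zero-flux conditions, but it can survive when the boundary is fast. Suppose that the left reservoir only turns $A$ into $B$ or $\emptyset$, at equal rates much larger than $1/N$. Then $\rho^A_s(0)=0$, and for $t=t'$ and $\phi=\psi$ the left end contributes $\frac14\int_0^t|J^A_s(0)|\,(\phi_s^B(0)-\phi_s^\emptyset(0))^2ds$.
\end{remark}

\begin{remark}[Optimality]\label{rem:opt}
The first term in \eqref{eq:main} is needed at $t=0$. For the second, combine Proposition \ref{prop:PDE} c) with Theorem \ref{th:main} applied to $\bR_N$. Starting from one of the constant configurations, the expected error is at least $c|\bR_N-\bR|-CN^{-1/2}$. Finally, we check at the end of Section \ref{sec:char} that $\cW\ne0$ when $\g$ is the uniform vector. So for no choice of boundary rates can the order $N^{-1/2}$ or the Gaussian tail be improved, even if $\|\pi_0^N-\g\|_*=O(1/N)$.
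\end{remark}

\section{Dynkin's formula and the hydrodynamic limit}\label{sec:dynkin}

\subsection{The linear semigroup}

Let $\mathsf n_t(u)=(4\pi t)^{-1/2}e^{-u^2/4t}$ and $\ell(u,v)=\min\{u+v,2-u-v\}$. The following lemma is proved in Appendix \ref{sec:kernel}. Its constants do not depend on $\bR$.

\begin{lem}\label{lem:kernel}
For $\bR\in\mathcal R^2$, the operator $\Delta$ with domain $\cD_\bR$ generates an analytic semigroup $P_t\phi(u)=\int_0^1p_t(u,v)\phi(v)dv$ on $L^2(0,1)^S$. For $0<t\le T+1$ the kernel is smooth, it satisfies $\partial_tp=\partial_u^2p=\partial_v^2p$, and $p_t(u,v)=\mathsf n_t(u-v)I+k_t(u,v)$ with
\begin{equation}\label{eq:kernel}
|\partial_u^i\partial_v^jk_t(u,v)|\le C_{ij}\,t^{-(1+i+j)/2}e^{-c\,\ell(u,v)/\sqrt t}.
\end{equation}
If $k'$ corresponds to $\bR'$, then $k-k'$ satisfies \eqref{eq:kernel} with an additional factor $|\bR-\bR'|\,t^{-1/2}$.
\end{lem}

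Since $\ell(u,v)\ge|u-v|$, the kernel $p_t$ satisfies \eqref{eq:kernel} with $|u-v|$ in place of $\ell(u,v)$. For $0\le j\le3$ and $q\in\{1,\infty\}$ we obtain
\begin{equation}\label{eq:semi}
\begin{gathered}
\|\nabla^jP_t\phi\|_q\le Ct^{-j/2}\|\phi\|_q,\qquad
\|\nabla^{j+1}P_t\phi\|_1\le Ct^{-j/2}\|\phi\|_{\BV},\\
\|P_t\phi-\phi\|_1\le C\sqrt t\,\|\phi\|_{\BV}.
\end{gathered}
\end{equation}
For the second bound, in the Gaussian part move one derivative onto $\phi$, extended by zero, and for $k_t$ use $\iint e^{-c\ell/\sqrt t}du\,dv\le Ct$. The third bound follows by integrating $\|\Delta P_s\phi\|_1$ in time.

For bounded row-valued functions $f$ on $[0,1]$ and $b$ on $[0,T]\times[0,1]$, define
\[
P_t^*f(v)=\int_0^1f(u)p_t(u,v)du,\qquad(\cI b)_t(v)=\int_0^t\!\!\int_0^1b_s(u)\,\partial_up_{t-s}(u,v)\,du\,ds.
\]
Thus $\la(\cI b)_t,\phi\ra=\int_0^t\la b_s,\nabla P_{t-s}\phi\ra ds$. For a bounded function $\sigma$ we also set $\cK_\sigma b=\cI[2B(\sigma,b)]$. The parabolic distance between $z=(s,u)$ and $z'=(t,v)$ is $|z-z'|=|t-s|^{1/2}+|u-v|$. We write $\mathcal X$ for the set of test functions $\mathbf 1_{[0,u]}e_\alpha^\top$, so that $\|\nu\|_*\le C\sup_{\chi\in\mathcal X}|\la\nu,\chi\ra|$.

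\begin{lem}\label{lem:lin}
a) Let $|f|,|b|\le1$ and $m_t=P_t^*f+(\cI b)_t$. Then $|m|\le C$. For $z=(s,u)$ and $z'=(t,v)$ with $s\le t$, we have $\|m_t-m_s\|_*\le C\sqrt{t-s}$ and
\[
|\cI b(z)-\cI b(z')|\le C|z-z'|^{3/4},\qquad|m(z)-m(z')|\le C\big(|z-z'|/\sqrt s\big)^{3/4}.
\]
b) We have $\|P_t^*f\|_*\le C\|f\|_*$. If $|\sigma|\le1$ and $\|\nabla\sigma_s\|_\infty\le Cs^{-1/2}$, then
\begin{equation}\label{eq:K}
\|(\cK_\sigma b)_t\|_*\le C\int_0^t\big(s^{-1/2}+(t-s)^{-1/2}\big)\|b_s\|_*\,ds.
\end{equation}
\end{lem}

\begin{proof}
The bound on $|m|$ follows from the kernel estimates. The bound on $m_t-m_s$ follows from \eqref{eq:semi} and the identity
\[
\la m_t-m_s,\chi\ra=\la m_s,P_{t-s}\chi-\chi\ra+\int_s^t\la b_{s'},\nabla P_{t-s'}\chi\ra ds'.
\]
For $i\in\{0,1\}$ and $0\le s'<s$, the kernel estimates give
\[
\|\nabla^ip_{t-s'}(\cdot,v)-\nabla^ip_{s-s'}(\cdot,u)\|_1\le C(s-s')^{-i/2}\min\big\{1,|z-z'|/\sqrt{s-s'}\big\}.
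\]
Use $\min\{1,a\}\le a^{3/4}$, and note that the times $s'\in[s,t]$ contribute at most $C\sqrt{t-s}$ to $\cI b$. This proves a). Part b) follows from \eqref{eq:semi}, because
\[
|\la B(\sigma_s,b_s),\nabla P_{t-s}\chi\ra|\le C\|b_s\|_*\big(\|\nabla\sigma_s\|_\infty\|\nabla P_{t-s}\chi\|_1+\|\nabla P_{t-s}\chi\|_{\BV}\big).\qedhere
\]
\end{proof}

The integral operator on the right of \eqref{eq:K} has norm $O(L^{-1/2})$ for the norm $\sup_te^{-Lt}|y_t|$. Taking $L$ large gives the form of Gronwall's inequality that we shall use. For bounded $y\ge0$,
\begin{equation}\label{eq:gronwall}
y_t\le a+C\int_0^t\big(s^{-1/2}+(t-s)^{-1/2}\big)y_s\,ds\ \text{ for all }t\le T\quad\Longrightarrow\quad\sup_{t\le T}y_t\le C'a.
\end{equation}

\subsection{Dynkin's formula}

In the rest of this section, and in Sections \ref{sec:tight} and \ref{sec:RL}, the initial configuration is deterministic and the operators $P_t$, $\cI$, $\cK_\sigma$ are those of $\bR_N$. The boundary conditions defining $\cD_{\bR_N}$ are
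\begin{equation}\label{eq:domN}
\nabla\phi(0)=-NQ_N\phi(0),\qquad\nabla\phi(1)=N\tilde Q_N\phi(1).
\end{equation}
Let $\hat\pi_t=N^{-1}\sum_x\xi_x(\eta_t)\delta_{u_x}$. Comparing a sum with an integral,
\begin{equation}\label{eq:riemann}
|\la\hat\pi_t-\zeta_t,\phi\ra|\le CN^{-1}\|\phi\|_{\BV}.
\end{equation}
From now on $b_t$ is the step function equal to $B(\xi_x(\eta_t),\xi_{x+1}(\eta_t))$ on $[u_x,u_{x+1})$. Put $D_x\phi=\phi(u_{x+1})-\phi(u_x)$ and
\[
A_N\phi(u_x)=N^2\Big\{\sum_{y\in\Lambda_N:|y-x|=1}(\phi(u_y)-\phi(u_x))+\mathbf 1_{x=1}Q_N\phi(0)+\mathbf 1_{x=N-1}\tilde Q_N\phi(1)\Big\}.
\]
An exchange at the bond $\{x,x+1\}$ changes $\la\hat\pi,\phi\ra$ by $N^{-1}(\xi_x-\xi_{x+1})\cdot D_x\phi$, and $B(e_\alpha,e_\gamma)=\frac12E_{\alpha\gamma}(e_\alpha-e_\gamma)$. Hence, for smooth $\phi_s(u)$,
\begin{equation}\label{eq:dynkin}
M_t[\phi_\cdot]=\la\hat\pi_t,\phi_t\ra-\la\hat\pi_0,\phi_0\ra-\int_0^t\big\{\la\hat\pi_s,(\partial_s+A_N)\phi_s\ra+\la b_s,\nabla\phi_s\ra\big\}ds
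\end{equation}
is a martingale, with jumps of size at most $4\sup_s\|\phi_s\|_\infty/N$. The predictable covariation of two such martingales is given by
\begin{equation}\label{eq:qv}
N\frac d{ds}\qv{M[\phi_\cdot],M[\psi_\cdot]}_s=N\sum_{x=1}^{N-2}c_x\big((\xi_x-\xi_{x+1})\cdot D_x\phi_s\big)\big((\xi_x-\xi_{x+1})\cdot D_x\psi_s\big)+\mathfrak b_s.
\end{equation}
Here $\mathfrak b_s$ is the sum of $N\sum_\gamma Q_N(\alpha,\gamma)(\phi^\gamma_s-\phi^\alpha_s)(0)\,(\psi^\gamma_s-\psi^\alpha_s)(0)$, with $\alpha=\eta_s(1)$, and of the analogous term on the right. The same boundary term appears in
\begin{equation}\label{eq:Gamma}
\begin{split}
\Gamma_s(\phi,\psi):={}&\la\hat\pi_s,A_N(\phi_s\psi_s)-\phi_sA_N\psi_s-\psi_sA_N\phi_s\ra\\
={}&N\sum_{x=1}^{N-2}\sum_{y\in\{x,x+1\}}(\xi_y\cdot D_x\phi_s)(\xi_y\cdot D_x\psi_s)+\mathfrak b_s.
\end{split}
\end{equation}
Since $c_x\le3/2$, it follows that
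\begin{equation}\label{eq:qvGamma}
N\frac d{ds}\qv{M[\phi_\cdot]}_s\le3\,\Gamma_s(\phi,\phi).
\end{equation}

For smooth $\phi\in\cD_{\bR_N}$ we claim that
\begin{equation}\label{eq:cons}
\frac1N\sum_{x\in\Lambda_N}|A_N\phi(u_x)-\Delta\phi(u_x)|\le\frac CN\sum_{j=1}^3\|\nabla^j\phi\|_1.
\end{equation}
In the bulk this is Taylor's formula, together with $Nh=1+O(1/N)$. At $x=1$, by \eqref{eq:domN}, we have $N^{-1}A_N\phi(0)=N(\phi(h)-\phi(0))-\nabla\phi(0)$. This is bounded by $CN^{-1}(\|\nabla\phi\|_\infty+\|\Delta\phi\|_\infty)$ whatever $Q_N$ is. The right end is symmetric, and \eqref{eq:cons} follows.

Given $t\le T$ and $\phi$ with $\|\phi\|_{\BV}\le C$, set
\[
\phi^t_s=P_{t-s+N^{-2}}\,\phi,\qquad0\le s\le t.
\]
By \eqref{eq:semi} and \eqref{eq:cons},
\begin{equation}\label{eq:cons2}
\int_0^t\frac1N\sum_x|(\partial_s+A_N)\phi^t_s(u_x)|\,ds\le\frac CN\int_0^t\frac{ds}{t-s+N^{-2}}\le\frac{C\log N}N.
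\end{equation}
We split the density as
\[
\zeta_t=m_t+W_t,\qquad m_t=P_t^*\zeta_0+(\cI b)_t.
\]
The process $m$ is adapted, and since $|b|\le C$ it satisfies the deterministic bounds of Lemma \ref{lem:lin} a). The remainder $W$ is given by the martingales:
\begin{equation}\label{eq:WM}
\big|\la W_t,\phi\ra-M_t[\phi^t_\cdot]\big|\le CN^{-1}\log N.
\end{equation}
Indeed, \eqref{eq:riemann}, \eqref{eq:dynkin} and \eqref{eq:cons2} give this with $\la W_t,P_{N^{-2}}\phi\ra$ in place of $\la W_t,\phi\ra$. The two differ by $O(1/N)$, because $|W|\le C$ and $\|P_{N^{-2}}\phi-\phi\|_1\le C/N$.

\subsection{Proof of the hydrodynamic limit}

Let $\hat\rho=\rho[\zeta_0,\bR_N]$. By \eqref{eq:mild} below, $\hat\rho_t=P_t^*\zeta_0+\cI[F(\hat\rho)]_t$. For a vector or a function $\sigma$ put
\begin{equation}\label{eq:V}
V^\sigma=b-F(\sigma)-2B(\sigma,\zeta-\sigma).
\end{equation}
This is the error made in linearising the microscopic current around $\sigma$. Since $m-\hat\rho=\cI[b-F(\hat\rho)]$, we have the exact identity
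\begin{equation}\label{eq:key}
\zeta-\hat\rho=W+\cK_{\hat\rho}(\zeta-\hat\rho)+\cI V^{\hat\rho}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
Condition on $\eta_0$ and let $N^{-1/2}\le\eps\le1$. By Propositions \ref{prop:modulus} and \ref{prop:RL} below, outside an event of probability $Ce^{-cN\eps^2}$ we have $\sup_t\|W_t\|_*+\|\cI V^{\hat\rho}\|_\infty\le C\eps$. Then \eqref{eq:key}, \eqref{eq:K} and \eqref{eq:gronwall} give $\sup_t\|\zeta_t-\hat\rho_t\|_*\le C\eps$. Compare $\hat\rho$ with $\rho$ by Proposition \ref{prop:PDE} b), and use $\|\pi^N_t-\zeta_t\|_*\le C/N$. This yields \eqref{eq:main} with $C_0\eps$ in place of $\eps$ inside the probability, for some $C_0\ge2$. After a change of $c$, \eqref{eq:main} therefore holds for $C_0N^{-1/2}\le\eps\le C_0$. For smaller $\eps$ it is trivial once $C$ is large, and for larger $\eps$ the event is empty.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
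If $(\mu_N)$ is associated with $\g$, then $\|\pi_0^N-\g\|_*\to0$ in probability, since the distribution functions are monotone and their limit is continuous. So Theorem \ref{th:main} gives the limit when $\bR_N\to\bR$. Conversely, suppose that the hydrodynamic limit exists, and let $\bR,\bR'$ be limit points of $(\bR_N)$. Applying Theorem \ref{th:main} along the two subsequences gives $\rho[e_\alpha,\bR]=\rho[e_\alpha,\bR']$ for all $\alpha$. By Proposition \ref{prop:PDE} c), $\bR=\bR'$. Since $\mathcal R^2$ is compact, $\bR_N$ converges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ABC}]
By Theorem \ref{th:main} and Remark \ref{rem:bc}, it is enough to identify $\bR$ and to show that $|\bR_N-\bR|\le C\epsilon_N$. For $\delta\ge1$ this follows from $|(I-K)^{-1}-(I-K')^{-1}|\le|K-K'|$.

Let $\delta<1$. For $|\kappa|\le1$ the matrix $Q^r_\kappa$ is irreducible. By the Markov chain tree theorem, its stationary law gives to $\alpha$ a weight proportional to
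\[
r_\alpha\big[(1-\kappa^2)r_\alpha+(1-\kappa)^2r_{\alpha+1}+(1+\kappa)^2r_{\alpha+2}\big],
\]
which is \eqref{eq:stat}. Let $\Pi_\kappa$ be the matrix whose rows all equal $\mathsf s(r,\kappa)$. By compactness, $|e^{sQ^r_\kappa}-\Pi_\kappa|\le Ce^{-cs}$ uniformly in $|\kappa|\le1$. Hence $|(I-aQ^r_\kappa)^{-1}-\Pi_\kappa|\le C/a$ for $a>0$. Take $a=N^{1-\delta}$ and use that $\Pi_\kappa$ is Lipschitz in $\kappa$. The last assertion follows from $(rQ^r_\kappa)^\alpha=2\kappa r_\alpha(r_{\alpha+2}-r_{\alpha+1})$.
\end{proof}

\section{Tightness}\label{sec:tight}

We use the exponential supermartingale behind Freedman's inequality \cite{F}. If $M$ is a martingale started at $0$ with jumps bounded by $j$, and $|\vartheta|j\le1$, then $\exp(\vartheta M-\vartheta^2\qv M)$ is a supermartingale. In particular, if $\qv M\le v$, then
\begin{equation}\label{eq:freedman}
\Pb(\sup|M|>a)\le2\exp\big(-\tfrac14\min\{a^2/v,\,a/j\}\big).
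\end{equation}
The term $\mathfrak b_s$ in \eqref{eq:qv} contains the boundary rates, which may be arbitrarily large. The next proof controls its time integral by quantities that do not involve them.

\begin{lem}\label{lem:mart}
Let $\|\phi\|_{\BV}\le C$ and $0\le t_0\le t\le T$. Let $w=\|\phi\|_1+N^{-1}\log N$. Then, for $a>0$,
\[
\Pb\big(|M_t[\phi^t_\cdot]-M_{t_0}[\phi^t_\cdot]|>a\big)\le2\exp\big(-cN\min\{a^2/w,\,a\}\big).
\]
If $\phi\in\mathcal X$, the same holds with $w=\sqrt{t-t_0}+N^{-1}\log N$.
\end{lem}

\begin{proof}
Write $\phi_s=\phi^t_s$ and $\mathcal V=\int_{t_0}^t\Gamma_s(\phi,\phi)ds$. Put $\psi_s=\iota\phi_s-\phi_s^2$, where $\iota=0$ for the first choice of $w$ and $\iota=1$ for the second. By \eqref{eq:semi}, $\|\psi_s\|_{\BV}\le C$ and
\begin{equation}\label{eq:psi}
\|\psi_t\|_1+\|\psi_{t_0}\|_1+\int_{t_0}^t\|\nabla\psi_s\|_1ds\le Cw.
\end{equation}
For $\iota=0$ we used $\|\phi_s\|_1\le C\|\phi\|_1$ and $\|\nabla\phi_s\|_1\le C(t-s)^{-1/2}\|\phi\|_1$. For $\iota=1$ we used $\|\nabla\psi_s\|_1\le C$ and $|\psi_s|\le C|\phi_s-\phi|$, which holds because $\phi^2=\phi$.

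By the definition of $\Gamma_s$,
\[
\la\hat\pi_s,(\partial_s+A_N)\psi_s\ra=\la\hat\pi_s,(\iota-2\phi_s)(\partial_s+A_N)\phi_s\ra-\Gamma_s(\phi,\phi).
\]
Insert this in \eqref{eq:dynkin}, and use \eqref{eq:riemann}, \eqref{eq:cons2} and \eqref{eq:psi}. We get
\[
\mathcal V\le Cw+M_t[\psi_\cdot]-M_{t_0}[\psi_\cdot].
\]
The values of $\psi_s$ are a Lipschitz function of those of $\phi_s$, so $\Gamma_s(\psi,\psi)\le C\Gamma_s(\phi,\phi)$. By \eqref{eq:qvGamma}, there is $C_1$ such that the last martingale has bracket at most $C_1\mathcal V/N$ and jumps at most $C_1/N$. The exponential supermartingale with parameter $N/(2C_1)$ then gives
\begin{equation}\label{eq:expV}
\E\,e^{N\mathcal V/(4C_1)}\le e^{CNw}.
\end{equation}
Now let $|\vartheta|\le c$. Apply the Cauchy--Schwarz inequality, the supermartingale property with parameter $2\vartheta N$, and \eqref{eq:qvGamma}. Together with Jensen's inequality and \eqref{eq:expV}, they give
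\[
\E\exp\big\{\vartheta N(M_t[\phi_\cdot]-M_{t_0}[\phi_\cdot])\big\}\le\big(\E\,e^{12\vartheta^2N\mathcal V}\big)^{1/2}\le e^{C\vartheta^2Nw}.
\]
Chebyshev's inequality, optimized over $\vartheta$, ends the proof.
\end{proof}

Let $\mathsf W(t,u)=\int_0^uW_t(v)dv$. Note that $\mathsf W(0,\cdot)=0$.

\begin{prop}\label{prop:modulus}
Let $N^{-1/2}\le\eps\le1$. Outside an event of probability $Ce^{-cN\eps^2}$,
\begin{equation}\label{eq:modulus}
|\mathsf W(z)-\mathsf W(z')|\le C\eps\,(|z-z'|+\eps^2)^{9/20}\qquad\text{for all }z,z'\in[0,T]\times[0,1].
\end{equation}
\end{prop}

\begin{proof}
For $r=2^{-j}\in[\eps^2,1]$ consider the grid of mesh $Tr^2$ in time and $r$ in space. These grids are nested, and each has at most $Cr^{-3}$ points. Put $a_r=\eps r^{9/20}$. Since $r\ge\eps^2\ge1/N$,
\[
N^{-1}\log N\le C\min\{a_r,r^{19/20}\},\qquad\min\{a_r^2/r^{19/20},\,a_r\}\ge\eps^2r^{-1/20}.
\]
We claim that neighbouring points $z,z'$ of the grid satisfy
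\begin{equation}\label{eq:incr}
\Pb\big(|\mathsf W(z)-\mathsf W(z')|>Ca_r\big)\le C\exp(-cN\eps^2r^{-1/20}).
\end{equation}
For an increment in space, apply \eqref{eq:WM} and Lemma \ref{lem:mart} to $\phi=\mathbf 1_{(u,u+r]}e_\alpha^\top$. For an increment in time from $t_0$ to $t$, let $\chi\in\mathcal X$ and $\phi=P_{t-t_0}\chi-\chi$. Then $\|\phi\|_{\BV}\le C$, $\|\phi\|_1\le Cr$ and
\[
M_t[\chi^t_\cdot]-M_{t_0}[\chi^{t_0}_\cdot]=M_{t_0}[\phi^{t_0}_\cdot]+\big(M_t[\chi^t_\cdot]-M_{t_0}[\chi^t_\cdot]\big).
\]
The two cases of Lemma \ref{lem:mart} apply to the two terms, with $w\le Cr^{19/20}$. This proves \eqref{eq:incr}.

It remains to control the oscillation of $\mathsf W$ on a cell of the finest grid. There $r<2\eps^2$, so $r\le Ca_r$. The function $\mathsf W$ is Lipschitz in space, and $\|m_t-m_{t_0}\|_*\le Cr$ for $t_0\le t\le t_0+Tr^2$. So we only need to bound the supremum of $|\la\zeta_t-\zeta_{t_0},\chi\ra|$ over these times, for a fixed $\chi\in\mathcal X$. Choose a smooth $f$, vanishing near $0$ and $1$, with
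\[
\|f-\chi\|_1\le Cr,\qquad\|f\|_{\BV}\le C,\qquad\|\Delta f\|_1\le C/r.
\]
The boundary dynamics does not act on $\la\hat\pi,f\ra$. Hence the integrand in \eqref{eq:dynkin} is $O(1/r)$, and $\Gamma_s(f,f)\le C\|\nabla f\|_2^2\le C/r$. Over the time interval considered, the drift contributes $O(r)$ and the martingale has bracket $O(r/N)$. By \eqref{eq:riemann} and \eqref{eq:freedman}, the oscillation of $\mathsf W$ on the cell also satisfies \eqref{eq:incr}.

Since $xy\ge(x+y)/2$ for $x,y\ge1$, the total probability of all these exceptional events is at most
\[
\sum_rCr^{-3}\exp(-cN\eps^2r^{-1/20})\le Ce^{-cN\eps^2/2}.
\]
Outside them, dyadic chaining gives \eqref{eq:modulus}.
\end{proof}

Take $\eps=L/\sqrt N$ with $L$ large. The Arzel\`a--Ascoli theorem then gives the following.

\begin{cor}\label{cor:tight}
The sequence $\sqrt N\,W$ is tight in $D([0,T],\Hb)$, and its limit points are concentrated on continuous paths.
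\end{cor}

\section{Characterization of limit points}\label{sec:char}

In this section we prove Theorem \ref{th:clt}. We assume $\bR_N\to\bR$. The operators associated with $\bR_N$ now carry a superscript $N$, and those associated with $\bR$ carry none.

\begin{prop}\label{prop:noise}
For any deterministic initial configurations with $\|\zeta_0-\g\|_*\to0$, the process $\sqrt N\,W$ converges in law to a continuous centred Gaussian process $\cW$ with covariance \eqref{eq:cov}.
\end{prop}

\begin{proof}
Let $t,t',\phi_s,\psi_s$ be as in \eqref{eq:cov}. Put $\phi^N_s=P^N_{t-s+N^{-2}}\phi$ and $\psi^N_s=P^N_{t'-s+N^{-2}}\psi$. We show that, for each $t_1\le t$, the covariation $N\qv{M[\phi^N_\cdot],M[\psi^N_\cdot]}_{t_1}$ converges in probability to the right-hand side of \eqref{eq:cov}, with the time integrals taken over $[0,t_1]$. The jumps of $\sqrt NM[\phi^N_\cdot]$ are $O(N^{-1/2})$. The martingale central limit theorem \cite[Chapter VIII]{JS} and \eqref{eq:WM} then give the convergence of finite-dimensional distributions, and Corollary \ref{cor:tight} concludes.

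By Lemma \ref{lem:kernel} and \eqref{eq:semi}, the functions $\phi^N_s$ are bounded in $\BV$ and converge to $\phi_s$ in $L^1$. They converge in $C^1[0,1]$, uniformly for $s$ in compact subsets of $[0,t)$. The same holds for $\psi^N_s$. Moreover, $N\sum_x|D_x\phi^N_s||D_x\psi^N_s|\le C(t-s)^{-1/2}$, so times close to $t$ are negligible in all the sums over bonds below. By Theorem \ref{th:main}, $\sup_s\|\zeta_s-\rho_s\|_*\to0$ in probability. By Proposition \ref{prop:PDE} b), $\hat\rho\to\rho$ pointwise on $(0,T]\times[0,1]$.

Subtract \eqref{eq:Gamma} from \eqref{eq:qv}. The terms $\mathfrak b_s$ cancel. Up to an error whose time integral is $O(1/N)$, what remains is
\[
-N\sum_x\big\{(\xi_x\cdot D_x\phi^N_s)(\xi_{x+1}\cdot D_x\psi^N_s)+(\xi_{x+1}\cdot D_x\phi^N_s)(\xi_x\cdot D_x\psi^N_s)\big\}.
\]
Each summand is symmetric and bilinear in $(\xi_x,\xi_{x+1})$. By Corollary \ref{cor:RL} below,
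\begin{equation}\label{eq:lim1}
N\qv{M[\phi^N_\cdot],M[\psi^N_\cdot]}_{t_1}-\int_0^{t_1}\Gamma_s(\phi^N,\psi^N)ds\longrightarrow-2\int_0^{t_1}\!\!\int_0^1(\rho_s\cdot\nabla\phi_s)(\rho_s\cdot\nabla\psi_s)\,du\,ds.
\end{equation}

Next apply \eqref{eq:dynkin} to the product $\phi^N_s\psi^N_s$. We have
\[
\Gamma_s(\phi^N\psi^N,\phi^N\psi^N)\le C\Gamma_s(\phi^N,\phi^N)+C\Gamma_s(\psi^N,\psi^N),
\]
so by \eqref{eq:qvGamma} and \eqref{eq:expV} the corresponding martingale has variance $O(1/N)$. Using \eqref{eq:cons2} and Corollary \ref{cor:RL} again, we find that $\int_0^{t_1}\Gamma_s(\phi^N,\psi^N)ds$ converges in probability to
\begin{equation}\label{eq:lim2}
\la\rho_{t_1},\phi_{t_1}\psi_{t_1}\ra-\la\g,\phi_0\psi_0\ra-\int_0^{t_1}\la F(\rho_s),\nabla(\phi_s\psi_s)\ra ds.
\end{equation}
Finally, $(\partial_s+\Delta)(\phi_s\psi_s)=2\nabla\phi_s\nabla\psi_s$. By \eqref{eq:ibp} and an integration by parts, \eqref{eq:lim2} equals
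\[
\int_0^{t_1}\Big\{2\la\rho_s,\nabla\phi_s\nabla\psi_s\ra-\big[J_s\cdot(\phi_s\psi_s)+\rho_s\cdot\nabla(\phi_s\psi_s)\big]_0^1\Big\}ds.
\]
Adding \eqref{eq:lim1} gives \eqref{eq:cov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clt}]
The hypothesis implies that $\|\zeta_0-\g\|_*\to0$ in probability. By Proposition \ref{prop:noise}, the conditional law of $\sqrt N\,W$ given $\eta_0$ converges in probability to the law of $\cW$. Hence $(Y^N_0,\sqrt N\,W)$ converges in law to an independent pair $(Y_0,\cW)$.

Let $\mathbb D$ be $D([0,T],\Hb)$ with the uniform norm. Paths bounded in $L^\infty$ are dense in $\mathbb D$, as one sees by averaging in space over a fine partition. By Lemma \ref{lem:lin}, each $\cK_\sigma$ as in \eqref{eq:K} extends to a bounded operator on $\mathbb D$, whose range consists of continuous paths. By the weighted norm argument for \eqref{eq:gronwall}, $I-\cK_\sigma$ has an inverse of norm at most $C$. So \eqref{eq:OU} has the unique solution
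\[
Y=(I-\cK_\rho)^{-1}(P^*_\cdot Y_0+\cW).
\]

Let $\rho^N=\rho[\g,\bR_N]$ and $\bar\rho=(\hat\rho+\rho^N)/2$. Since $F(\hat\rho)-F(\rho^N)=2B(\bar\rho,\hat\rho-\rho^N)$, equations \eqref{eq:mild} and \eqref{eq:key} give
\begin{equation}\label{eq:YN}
Y^N=(I-\cK^N_{\bar\rho})^{-1}(P^N_\cdot)^*Y_0^N+(I-\cK^N_{\hat\rho})^{-1}\big(\sqrt N\,W+\sqrt N\,\cI^NV^{\hat\rho}\big).
\end{equation}
Proposition \ref{prop:RL} with $\eps=N^{-1/2}\log N$ shows that $\sqrt N\,\cI^NV^{\hat\rho}\to0$ uniformly, in probability.

The maps $f\mapsto(P^N_\cdot)^*f$ from $\Hb$ to $\mathbb D$ are uniformly bounded. For bounded $f$, Lemma \ref{lem:kernel} gives $\|(P^N_t)^*f-P_t^*f\|_1\le C|\bR_N-\bR|\,\|f\|_\infty$. So these maps converge to $f\mapsto P^*_\cdot f$, uniformly on compact subsets of $\Hb$.

We also have $\cK^N_\sigma\to\cK_\rho$ in operator norm, in probability, for $\sigma=\hat\rho$ and for $\sigma=\bar\rho$. Indeed, by the proof of \eqref{eq:K}, the times $s$ within $a$ of $0$ or $t$ contribute at most $C\sqrt a$ to the norm of the difference. By Lemma \ref{lem:kernel}, the other times contribute at most
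\[
C_a\Big(\int_a^T\|\sigma_s-\rho_s\|_{\BV}\,ds+|\bR_N-\bR|\Big),
\]
which tends to zero by Proposition \ref{prop:PDE} a) and b).

Convergence to a continuous path in the Skorohod topology is uniform convergence. We can therefore pass to the limit in \eqref{eq:YN} by the continuous mapping theorem.
\end{proof}

We finish with the claim made in Remark \ref{rem:opt}. By Theorem \ref{th:main} and Corollary \ref{cor:RL}, the time integral of the sum over bonds in \eqref{eq:qv} converges to the first line of \eqref{eq:cov}. The second line is therefore the limit of $\int_0^t\mathfrak b_sds$, and it is non-negative when $t=t'$ and $\phi=\psi$. Let $\g$ be the uniform vector, let $\phi=\mathbf 1_{[0,1/2]}e_\alpha^\top$, and let $t$ be small. For $u$ near $1/2$, the vector $\rho_s(u)$ is close to $\g$, and $\nabla\phi_s(u)=-\mathsf n_{t-s}(u-\frac12)e_\alpha^\top+O(1)$. So the first line of \eqref{eq:cov} is positive. Hence $\cW\ne0$, and for $Y_0=0$ the limit $Y$ is a non-zero centred Gaussian process.

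\section{Replacement lemmas}\label{sec:RL}

\subsection{Replacement in a box}

A \emph{box} of size $\lambda$ is a set $[s_0,s_0+2\lambda^2]\times[u_*-\lambda,u_*+\lambda]$. Its \emph{enlargement} is $[s_0,s_0+2\lambda^2]\times\mathsf I$, where $\mathsf I=[u_*-3\lambda,u_*+3\lambda]$. We always assume that the enlargement lies in $[0,T]\times[0,1]$. A \emph{bump} on the box is a smooth column-valued function $G$, supported in the box, with $|\partial_s^i\nabla^jG|\le\lambda^{-2i-j}$ for $i\le1$ and $j\le4$.

\begin{lem}[Local replacement]\label{lem:local}
Let $G$ be a bump on a box of size $\lambda$. Let $L\ge1$, and let $Z$ satisfy $\lambda\le Z\le1$ and $N\lambda Z^2\ge1$. Let $\mathsf p$ be a random row vector with $|\mathsf p|\le L$, determined by the process up to time $s_0$. Let $\mathcal A$ be the event that
\begin{equation}\label{eq:flat}
\Big|\int_{\mathsf I'}(\zeta_s-\mathsf p)\,du\Big|\le L\lambda Z\qquad\text{for all intervals }\mathsf I'\subset\mathsf I
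\end{equation}
holds at every time $s\in[s_0,s_0+2\lambda^2]$. Then, with constants that also depend on $L$,
\[
\Pb\Big(\mathcal A\cap\Big\{\Big|\int\la V^{\mathsf p}_s,G_s\ra ds\Big|>C\lambda^3Z^2\Big\}\Big)\le2e^{-cN\lambda Z^2}.
\]
The same holds, for the same dynamics, if $b$, $F$ and $V^{\mathsf p}$ are built from any other fixed symmetric bilinear map in place of $B$.
\end{lem}

\begin{proof}
Fix a smooth even function $\varphi$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Put $\omega(u)=|u|\varphi(u/\lambda)$ and $\bar\xi_x=\xi_x-\mathsf p$, and define
\[
\Xi_s(u,v)=\omega(u-v)\,G_s\Big(\frac{u+v}2\Big),\qquad U_s(\eta)=\frac1{N^2}\sum_{x,y}B(\bar\xi_x,\bar\xi_y)\cdot\Xi_{x,y},
\]
where $\Xi_{x,y}=\Xi_s(u_x,u_y)$. The kernel $\Xi$ is symmetric, vanishes on the diagonal, and is supported in the interior of $\mathsf I^2$. In particular the boundary dynamics does not act on $U$.

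\smallskip\noindent\emph{Step 1: the symmetric part of the generator.}
Let $\nabla_xU=U_s(\eta^{x,x+1})-U_s(\eta)$. The pairs contained in $\{x,x+1\}$ do not contribute to it, and therefore
\begin{equation}\label{eq:gradU}
N^2\nabla_xU=2\sum_yB(\xi_x-\xi_{x+1},\bar\xi_y)\cdot(\Xi_{x+1,y}-\Xi_{x,y})-2F(\xi_x-\xi_{x+1})\cdot\Xi_{x,x+1}.
\end{equation}
The last term compensates the indices $y=x$ and $y=x+1$ in the sum. Sum over $x$, and sum by parts. The first term becomes
\[
2\sum_{x,y}B(\bar\xi_x,\bar\xi_y)\cdot(\Xi_{x+1,y}-2\Xi_{x,y}+\Xi_{x-1,y}).
\]
Its diagonal part, together with the last term of \eqref{eq:gradU}, gives
\[
2\sum_x\big\{F(\bar\xi_x)+F(\bar\xi_{x+1})-F(\bar\xi_x-\bar\xi_{x+1})\big\}\cdot\Xi_{x,x+1}=4\sum_xB(\bar\xi_x,\bar\xi_{x+1})\cdot\Xi_{x,x+1}.
\]
We may assume that $\lambda\ge2h$. Otherwise $Z^2\ge1/4$, and the lemma is trivial because $|V^{\mathsf p}|\le C$. Then $\Xi_{x,x+1}=hG_s(u_x+h/2)$. On $[u_x,u_{x+1})$ we have $V^{\mathsf p}=B(\bar\xi_x,\bar\xi_{x+1})+B(\mathsf p,\xi_{x+1}-\xi_x)$. Since $\|G_s\|_{\BV}\le C$, a summation by parts shows that the last display equals $4\la V^{\mathsf p}_s,G_s\ra+O(1/N)$.

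For $x\ne y$, the function $\Xi_s(\cdot,u_y)$ is smooth on $[u_{x-1},u_{x+1}]$, with third derivative $O(\lambda^{-2})$. There are $O(N^2\lambda^2)$ relevant pairs. So we may replace the second differences by $h^2\partial_u^2\Xi_s$, at a total cost $O(1/N)$. By symmetry we may then replace $2\partial_u^2$ by $\partial_u^2+\partial_v^2$. With $\nu=h\sum_x\bar\xi_x\delta_{u_x}$, we obtain
\begin{equation}\label{eq:LU}
\partial_sU_s+N^2\sum_x\nabla_xU=4\la V_s^{\mathsf p},G_s\ra+\iint B(\nu(du),\nu(dv))\cdot q_s(u,v)+O(1/N),
\end{equation}
where
\[
q_s(u,v)=2\omega''(u-v)\,G_s\Big(\frac{u+v}2\Big)+\omega(u-v)\Big(\frac12\Delta G_s+\frac{\partial_sG_s}{N^2h^2}\Big)\Big(\frac{u+v}2\Big).
\]
Here $\omega''$ is the classical second derivative away from $0$, extended by $\omega''(0)=0$. It is smooth, and its $j$-th derivative is $O(\lambda^{-1-j})$.

\smallskip\noindent\emph{Step 2: bounds for a configuration satisfying \eqref{eq:flat}.}
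Since $1/N\le\lambda Z^2\le\lambda Z$, we have $|\nu(\mathsf I')|\le C\lambda Z$ for all intervals $\mathsf I'\subset\mathsf I$. The function $q_s$ is continuous and supported in $\mathsf I^2$. The distribution $\partial_u\partial_vq_s$ is the sum of a density of size $O(\lambda^{-3})$ and of a measure on the diagonal with linear density $O(\lambda^{-2})$. Its total variation is thus $O(1/\lambda)$. Integrating by parts in both variables, we bound the double integral in \eqref{eq:LU} by $C\lambda Z^2$.

For each $u$, the function $\partial_u\Xi_s(u,\cdot)$ has variation $O(1)$. Hence $\Xi_s(u_{x+1},\cdot)-\Xi_s(u_x,\cdot)$ has variation $O(h)$. One integration by parts in \eqref{eq:gradU} gives
\begin{equation}\label{eq:jumpU}
|\nabla_xU|\le CN^{-2}\lambda Z.
\end{equation}
Also, $\nabla_xU=0$ for all but $O(N\lambda)$ bonds. So the asymmetric part $N^2\sum_x(c_x-1)\nabla_xU$ is bounded by $C\lambda^2Z\le C\lambda Z^2$. Altogether,
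\begin{equation}\label{eq:LU2}
\big|(\partial_s+N^2\mathcal L_N)U_s-4\la V^{\mathsf p}_s,G_s\ra\big|\le C\lambda Z^2.
\end{equation}

\smallskip\noindent\emph{Step 3: the martingale.}
Let $M$ be the Dynkin martingale of $U_s(\eta_s)$, started at $s_0$ and stopped when \eqref{eq:flat} first fails. By \eqref{eq:jumpU}, its jumps are $O(N^{-2}\lambda Z)$, and its bracket is at most
\[
C\lambda^2\cdot N^2\cdot N\lambda\cdot(N^{-2}\lambda Z)^2=C\lambda^5Z^2/N.
\]
By \eqref{eq:freedman} and $N^2\lambda^2Z\ge N\lambda Z^2$, we get $\Pb(\sup|M|>\lambda^3Z^2)\le2e^{-cN\lambda Z^2}$. The function $U_s$ vanishes at $s_0$ and at $s_0+2\lambda^2$. On $\mathcal A$, integrating \eqref{eq:LU2} in time ends the proof.
\end{proof}

\subsection{Replacement up to the boundary}

The exponent in the next statement is not optimized. We only need it to be larger than one.

\begin{prop}[Global replacement]\label{prop:RL}
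Let $N^{-1/2}\le\eps\le1$. Outside an event of probability $Ce^{-cN\eps^2}$, we have $\|\cI V^{\hat\rho}\|_\infty\le C\eps^{27/25}$.
\end{prop}

\begin{proof}
Put $n=\eps^{-9/5}$, so that $1\le n\le N$ and $n^{-3/5}=\eps^{27/25}$.

\smallskip\noindent\emph{Step 1: decomposition of the kernel.}
Fix $(t,v)$ and $\alpha$, and let $H_s(u)=\partial_up_{t-s}(u,v)e_\alpha^\top$. Then $(\cI f)^\alpha_t(v)=\int_0^t\la f_s,H_s\ra ds$. Let
\[
d(s,u)=\min\{\sqrt s,\sqrt{t-s},u,1-u\}.
\]
For $r=2^j/n\le1$ with $j\ge10$, put
\[
\lambda_r=r(nr)^{-2/5},\qquad Z_r=(nr)^{-3/10}.
\]
These numbers satisfy
\begin{equation}\label{eq:scales}
\frac1n\le\lambda_r\le\frac r{16},\qquad Z_r=\Big(\frac{\lambda_r}r\Big)^{3/4}=(n\lambda_r)^{-1/2},\qquad\max\{\lambda_r,n^{-3/10}\}\le Z_r\le1.
\end{equation}
Take a smooth $\varphi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and set
\[
\Psi_r(s,u)=\varphi\Big(\frac s{r^2}\Big)\varphi\Big(\frac{t-s}{r^2}\Big)\varphi\Big(\frac ur\Big)\varphi\Big(\frac{1-u}r\Big).
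\]
The function $\Psi_r-\Psi_{2r}$ is supported in $\{r\le d\le4r\}$, and the sum of these functions over $r$ is $1$ on $\{d\ge2^{11}/n\}$. Split each $\Psi_r-\Psi_{2r}$ further, by a standard smooth partition of unity subordinate to a lattice of boxes of size $\lambda_r$.

The function $d$ is $1$-Lipschitz for the parabolic distance. Hence $r/2\le d\le5r$ on the enlargement of every box that is used. The boxes therefore have bounded overlap, and there are at most $\sum_rC\lambda_r^{-3}\le Cn^3$ of them.

Let $\Upsilon(s,u)=(t-s)^{-1}e^{-c|u-v|/\sqrt{t-s}}$, with $c$ small. On each box $t-s\ge64\lambda_r^2$, so Lemma \ref{lem:kernel} gives a decomposition
\[
H=H^0+\sum_{\mathsf B}a_{\mathsf B}G^{\mathsf B},\qquad|H^0|\le C\,\Upsilon\,\mathbf 1_{\{d\le2^{11}/n\}},\qquad0\le a_{\mathsf B}\le C\inf_{\mathsf B}\Upsilon,
\]
in which $G^{\mathsf B}$ is a bump on the box $\mathsf B$.

Suppose that $i\in\{1,2\}$ and that a function $f$ with $|f|\le C$ satisfies, for all these boxes,
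\begin{equation}\label{eq:hyp}
\Big|\int\la f_s,G^{\mathsf B}_s\ra ds\Big|\le C\lambda_r^3Z_r^i.
\end{equation}
We have $\int_0^1d^{-3/5}\Upsilon\,du\le C(t-s)^{-1/2}(s^{-3/10}+(t-s)^{-3/10})$, and this has a bounded integral over $(0,t)$. Hence
\[
|(\cI f)^\alpha_t(v)|\le C\int_0^t\!\!\int_0^1(nd)^{-3i/10}\,\Upsilon\,du\,ds\le Cn^{-3i/10}.
\]
We make this decomposition for every $\alpha$ and every $(t,v)$ in a grid of parabolic mesh $1/n$. This produces at most $Cn^6$ bumps. If \eqref{eq:hyp} holds for all of them, the H\"older bound in Lemma \ref{lem:lin} a) gives
\begin{equation}\label{eq:concl}
\|\cI f\|_\infty\le Cn^{-3i/10}.
\end{equation}

\smallskip\noindent\emph{Step 2: the good event.}
For each box take $\mathsf p=m_{s_0}(u_*)$. By Lemma \ref{lem:lin} a) and \eqref{eq:scales}, $|m-\mathsf p|\le CZ_r$ on the enlargement. Suppose that \eqref{eq:modulus} holds. Since $\lambda_r\ge1/n\ge\eps^2$, every interval $\mathsf I'\subset\mathsf I$ satisfies
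\[
\Big|\int_{\mathsf I'}W_s\,du\Big|\le C\eps\lambda_r^{9/20}\le C\eps^{9/10}\lambda_r^{1/2}=C\lambda_rZ_r.
\]
So the event $\mathcal A$ of Lemma \ref{lem:local} occurs for every box, with $L$ depending only on $S,E,T$. Since $N\lambda_rZ_r^2=N/n\ge1$, that lemma gives
\begin{equation}\label{eq:good}
\Big|\int\la V^{\mathsf p}_s,G^{\mathsf B}_s\ra ds\Big|\le C\lambda_r^3Z_r^2\qquad\text{for all the bumps},
\end{equation}
outside a further event of probability $Cn^6e^{-cN/n}$. As $N/n=N\eps^2\eps^{-1/5}\ge\frac12(N\eps^2+\eps^{-1/5})$, this probability is at most $Ce^{-cN\eps^2/2}$. From now on we assume \eqref{eq:modulus} and \eqref{eq:good}.

\smallskip\noindent\emph{Step 3: replacement at first order.}
On each box write
\[
b-F(m)=V^{\mathsf p}+2B(\mathsf p,\zeta-\mathsf p)+F(\mathsf p)-F(m).
\]
By \eqref{eq:good}, \eqref{eq:flat} and $|m-\mathsf p|\le CZ_r$, the function $f=b-F(m)$ satisfies \eqref{eq:hyp} with $i=1$. Now $m-\hat\rho=\cI f+\cI[F(m)-F(\hat\rho)]$, and $F$ is Lipschitz on bounded sets. By \eqref{eq:concl} and \eqref{eq:gronwall},
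\begin{equation}\label{eq:first}
\|m-\hat\rho\|_\infty\le Cn^{-3/10}.
\end{equation}

\smallskip\noindent\emph{Step 4: replacement at second order.}
By \eqref{eq:first} and \eqref{eq:scales}, $|\hat\rho-\mathsf p|\le CZ_r$ on each box. By Proposition \ref{prop:PDE} a), the variation of $\hat\rho_s$ on $\mathsf I$ is at most $C\lambda_r/r\le CZ_r$. We have
\[
V^{\hat\rho}-V^{\mathsf p}=F(\hat\rho-\mathsf p)-2B(\hat\rho-\mathsf p,\zeta-\mathsf p).
\]
An integration by parts and \eqref{eq:flat} therefore give $|\la V^{\hat\rho}_s-V^{\mathsf p}_s,G^{\mathsf B}_s\ra|\le C\lambda_rZ_r^2$. Together with \eqref{eq:good}, this shows that $f=V^{\hat\rho}$ satisfies \eqref{eq:hyp} with $i=2$. The proposition follows from \eqref{eq:concl}.
\end{proof}

\begin{cor}\label{cor:RL}
Let $B'$ be a symmetric bilinear map on $\R^S$, and let $b'$ be the step function built from $B'$ as $b$ is from $B$. For every integrable $G$ on $[0,T]\times[0,1]$,
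\[
\int_0^T\la b'_s-B'(\hat\rho_s,\hat\rho_s),G_s\ra ds\longrightarrow0\qquad\text{in probability},
\]
along any sequence of initial configurations and boundary rates.
\end{cor}

\begin{proof}
Since $b'$ and $\hat\rho$ are bounded, we may assume that $G$ is smooth, with compact support in $(0,T)\times(0,1)$. Take $\eps=N^{-1/4}$, $t=T$ and any $v$. Up to a constant depending on $G$, the function $G$ satisfies the bounds used for $H$ in Step 1, so it can be decomposed in the same way. Steps 2 and 3, with Lemma \ref{lem:local} applied to $B'$, show that $\int_0^T\la b'_s-B'(m_s,m_s),G_s\ra ds=O(n^{-3/10})$ with probability tending to one. We conclude by \eqref{eq:first}.
\end{proof}

\appendix

\section{Existence, uniqueness and stability of weak solutions}\label{sec:app}

\subsection{The heat kernel}\label{sec:kernel}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Let $\mu\in\mathbb C$ with $|\mu|\ge1$ and $|\arg\mu|\le3\pi/8$. For $R\in\mathcal R$ put
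\[
X_R=(I+(\mu-1)R)^{-1},\qquad\Sigma_R=2\mu RX_R-I.
\]
If $R=(I-K)^{-1}$, then $RX_R=(\mu-K)^{-1}$ and $X_R=I-(\mu-1)(\mu-K)^{-1}$. Since $e^{sK}$ is stochastic, $|(\mu-K)^{-1}|\le1/\operatorname{Re}\mu$. Hence $|X_R|+|\Sigma_R|\le C$. By density, $X_R$ exists and this bound holds for all $R\in\mathcal R$. A direct computation gives
\begin{equation}\label{eq:Sigma}
\Sigma_R-\Sigma_{R'}=2\mu X_R(R-R')X_{R'}.
\end{equation}
If $\phi(0)=w+a$ and $\nabla\phi(0)=\mu(w-a)$, the boundary condition at $0$ in $\cD_\bR$ reads $(I+(\mu-1)R)a=((\mu+1)R-I)w$, that is,
\begin{equation}\label{eq:reflect}
a=\Sigma_Rw.
\end{equation}

The general solution of $(\mu^2-\Delta)\phi=f$ is
\[
\phi(u)=\frac1{2\mu}\int_0^1e^{-\mu|u-v|}f(v)dv+e^{-\mu u}a+e^{-\mu(1-u)}\tilde a.
\]
Let $f_0$ and $f_1$ be the values of the first term at $0$ and at $1$. By \eqref{eq:reflect} and its mirror image, $\phi\in\cD_\bR$ if and only if
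\[
a=\Sigma_R(f_0+e^{-\mu}\tilde a),\qquad\tilde a=\Sigma_{\tilde R}(f_1+e^{-\mu}a).
\]
There is $\mu_0$, independent of $\bR$, such that for $|\mu|\ge\mu_0$ this system has a unique solution. It is given by $a=(I-e^{-2\mu}\Sigma_R\Sigma_{\tilde R})^{-1}\Sigma_R(f_0+e^{-\mu}\Sigma_{\tilde R}f_1)$ and the symmetric formula for $\tilde a$. So the resolvent at $\mu^2$ has the kernel
\begin{equation}\label{eq:resolvent}
\frac1{2\mu}\Big\{e^{-\mu|u-v|}I+e^{-\mu(u+v)}T_1+e^{-\mu(2-u-v)}T_2+e^{-\mu(2+u-v)}T_3+e^{-\mu(2-u+v)}T_4\Big\}.
\end{equation}
The matrices $T_i$ are bounded and analytic in $\mu$. By \eqref{eq:Sigma}, they are Lipschitz in $\bR$ with constant $C|\mu|$. In the last four exponentials, the factor multiplying $-\mu$ is at least $\ell(u,v)\ge|u-v|$.

By Schur's test, the resolvent has norm at most $C|\mu|^{-2}$ on $L^2$. The domain $\cD_\bR$ is dense, so the operator is sectorial and generates a strongly continuous analytic semigroup \cite[Chapter 2]{L}. The semigroup is given by
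\[
P_t=\frac1{2\pi i}\int e^{tz}(z-\Delta)^{-1}dz.
\]
For $t\le T+1$ we integrate along the boundary of $\{|z|\ge\mu_0^2(T+1)/t,\ |\arg z|\le3\pi/4\}$, with $\mu=\sqrt z$. The first term of \eqref{eq:resolvent} gives $\mathsf n_t(u-v)I$, and the other terms define $k_t$. On the contour we have $\operatorname{Re}\mu\ge c/\sqrt t$ and
\[
\int|e^{tz}|\,|\mu|^l\,|dz|\le C_l\,t^{-1-l/2}.
\]
Each derivative in $u$ or $v$ brings a factor $\pm\mu$, and a derivative in $t$ brings $\mu^2$. A difference in $\bR$ brings a factor $C|\mu|\,|\bR-\bR'|$. All the assertions follow.
\end{proof}

\subsection{Proof of Proposition \ref{prop:PDE}}

Let $\bar p^\alpha=\min\{\max\{p^\alpha,0\},1\}$ and $\bar F(p)=F(\bar p)$. This function is bounded and Lipschitz, and it agrees with $F$ on $\mathcal P$. It satisfies $\sum_\alpha\bar F^\alpha=0$, and $\bar F^\alpha(p)=0$ when $p^\alpha\le0$. Until we know that $\rho$ takes values in $\mathcal P$, we use $\bar F$ in place of $F$, both in \eqref{eq:weak} and in $J$.

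\smallskip\noindent\emph{The mild equation.}
For bounded $\rho$, equation \eqref{eq:weak} is equivalent to
\begin{equation}\label{eq:mild}
\rho_t=P_t^*\g+\cI[\bar F(\rho)]_t.
\end{equation}
Indeed, \eqref{eq:weak} extends to test functions that are $C^1$ curves in $\cD_\bR$, with $\partial_s+\Delta$ in place of $\Delta$. Taking $P_{t-s+a}\phi$ and letting $a\downarrow0$ gives \eqref{eq:mild}. Conversely, test \eqref{eq:mild} against $\Delta\phi$, integrate in time, and use $\int_0^tP_s\Delta\phi\,ds=P_t\phi-\phi$.

The right-hand side of \eqref{eq:mild} is a contraction for the norm $\sup_te^{-Lt}\|\rho_t\|_\infty$ when $L$ is large. So \eqref{eq:mild} has exactly one bounded solution. In particular weak solutions are unique.

\smallskip\noindent\emph{Regularity.}
Let $f=\bar F(\rho)$ and $\Theta_t(v)=\int_0^t[p_s(1,v)-p_s(0,v)]ds$. On $(0,1)$ we have $\Delta\Theta_t=p_t(1,\cdot)-p_t(0,\cdot)$, which is bounded in $L^1$, and $|\Theta_t|\le C$. Hence $\nabla\Theta$ is bounded by $C$, and it extends continuously to $(0,T]\times[0,1]$. For $v\in(0,1)$,
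\begin{equation}\label{eq:grad}
\nabla\rho_t(v)=\nabla P_t^*\g(v)+f_t(v)\nabla\Theta_t(v)+\int_0^t\!\!\int_0^1(f_s(u)-f_t(v))\,\partial_u\partial_vp_{t-s}(u,v)\,du\,ds.
\end{equation}
To see this, cut the time integral in \eqref{eq:mild} at $t-a$, differentiate, and let $a\downarrow0$. The limit is justified because, by Lemma \ref{lem:lin} a), the inner integral in \eqref{eq:grad} is bounded by $Cs^{-3/8}(t-s)^{-5/8}$. The integral of this bound over $(0,t)$ is a constant. Formula \eqref{eq:grad} shows that $\nabla\rho$ is continuous on $(0,T]\times[0,1]$ and that $\|\nabla\rho_t\|_\infty\le Ct^{-1/2}$.

\smallskip\noindent\emph{Boundary conditions.}
Test functions with compact support give $\nabla\int_{t_1}^{t_2}J_sds=\rho_{t_1}-\rho_{t_2}$ for $0<t_1<t_2$, and \eqref{eq:ibp} follows. Comparing \eqref{eq:ibp} with \eqref{eq:weak}, we get $[J_t\cdot\phi+\rho_t\cdot\nabla\phi]_0^1=0$ for $\phi\in\cD_\bR$. Given a column vector $w$, take $\phi$ vanishing near $1$, with $\phi(0)=Rw$ and $\nabla\phi(0)=(I-R)w$. This gives $J_t(0)R+\rho_t(0)(I-R)=0$, which is the condition at $0$. The condition at $1$ is obtained in the same way.

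\smallskip\noindent\emph{Dependence on $\bR$.}
Let $\rho'$ solve \eqref{eq:mild} with the same $\g$ and with $\bR'$. By Lemma \ref{lem:kernel}, $\iint|\partial_u^i(k_t-k_t')|\,du\,dv\le Ct^{-i/2}|\bR-\bR'|$ for $i=0,1$. Hence
\[
\|\rho_t-\rho'_t\|_1\le C|\bR-\bR'|+C\int_0^t(t-s)^{-1/2}\|\rho_s-\rho_s'\|_1ds,
\]
and \eqref{eq:gronwall} gives
\begin{equation}\label{eq:L1}
\sup_{t\le T}\|\rho_t-\rho_t'\|_1\le C|\bR-\bR'|.
\end{equation}

\smallskip\noindent\emph{Values in $\mathcal P$.}
For $j\ge0$, the function whose components all equal $\cos(j\pi u)$ belongs to $\cD_\bR$. Testing against these functions shows that $\sum_\alpha\rho^\alpha=1$.

By \eqref{eq:L1} and density, it is enough to prove positivity when $R=(I-K)^{-1}$ and $\tilde R=(I-\tilde K)^{-1}$. In that case $J_t(0)=\rho_t(0)K$ and $J_t(1)=-\rho_t(1)\tilde K$. Let $\Phi$ be smooth and convex, with $\Phi=0$ on $[0,\infty)$. On $(0,T]$ the function $\rho$ is continuous in $H^1$, and by \eqref{eq:ibp} it is continuously differentiable in the dual of $H^1$. So the chain rule applies. Since $\Phi''(\rho^\alpha)\bar F^\alpha(\rho)=0$, it gives
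\[
\frac d{dt}\sum_\alpha\int_0^1\Phi(\rho_t^\alpha)du\le\sum_\alpha\Phi'(\rho^\alpha_t(0))(\rho_t(0)K)^\alpha+\sum_\alpha\Phi'(\rho^\alpha_t(1))(\rho_t(1)\tilde K)^\alpha.
\]
Integrate in time, and let $\Phi'$ converge boundedly to $-\mathbf 1_{(-\infty,0)}$. With $p=\rho_t(0)$, the first sum on the right tends to $-\sum_\gamma p^\gamma\sum_{\alpha:p^\alpha<0}K(\gamma,\alpha)$. The inner sum is non-positive if $p^\gamma<0$ and non-negative otherwise, so this limit is non-positive. The same is true at $1$. Thus $\sum_\alpha\|(\rho^\alpha_t)_-\|_1$ is non-increasing. It tends to $0$ as $t\downarrow0$, because $\rho_t\to\g$ in $L^2$. This proves existence and a).

\smallskip\noindent\emph{Proof of b).}
If $\bR=\bR'$, then $\rho-\rho'=P^*_\cdot(\g-\g')+\cK_{(\rho+\rho')/2}(\rho-\rho')$. Lemma \ref{lem:lin} b) and \eqref{eq:gronwall} give the bound in this case, and \eqref{eq:L1} gives it in general.

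Now let $(\g',\bR')\to(\g,\bR)$. By Lemma \ref{lem:lin} a), the solutions are locally equicontinuous on $(0,T]\times[0,1]$, so $\rho'\to\rho$ locally uniformly there. By Lemma \ref{lem:kernel} and dominated convergence, each term of \eqref{eq:grad} converges for $v\in(0,1)$. The gradients are bounded by $Ct^{-1/2}$, so they converge in $L^1$.

\smallskip\noindent\emph{Proof of c).}
Let $\mathsf D$ be the left-hand side of c), and let $\mu\ge1$ be real. Let $\varphi$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,1]$. For a column vector $w$ with $|w|\le1$, put
\[
\phi_s(u)=e^{-\mu^2s}\varphi(u)\,(e^{\mu u}I+e^{-\mu u}\Sigma_R)w,
\]
and define $\phi'_s$ in the same way with $R'$. By \eqref{eq:reflect}, $\phi_s\in\cD_\bR$ and $\phi'_s\in\cD_{\bR'}$. Let $y=(\Sigma_R-\Sigma_{R'})w$ and choose $\alpha$ with $|y^\alpha|=|y|$. Put $\rho=\rho[e_\alpha,\bR]$, $\rho'=\rho[e_\alpha,\bR']$ and
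\[
\mathcal F(\rho,\phi)=\la\rho_T,\phi_T\ra-\la e_\alpha,\phi_0\ra-\int_0^T\big\{\la\rho_s,(\partial_s+\Delta)\phi_s\ra+\la F(\rho_s),\nabla\phi_s\ra\big\}ds.
\]
We have $\mathcal F(\rho,\phi)=\mathcal F(\rho',\phi')=0$. Using a) and $F(\rho)-F(\rho')=B(\rho+\rho',\rho-\rho')$, we get
\[
|\mathcal F(\rho,\phi-\phi')|=|\mathcal F(\rho',\phi')-\mathcal F(\rho,\phi')|\le C_\mu\mathsf D.
\]
On the other hand, $\phi_s-\phi_s'=e^{-\mu^2s-\mu u}\varphi(u)y$, and $(\partial_s+\Delta)e^{-\mu^2s-\mu u}=0$. Therefore
\[
|\mathcal F(\rho,\phi-\phi')+y^\alpha/\mu|\le C|y|/\mu^2,
\]
with $C$ independent of $\mu$. Fix $\mu\ge2C$. Then $|y|\le2\mu C_\mu\mathsf D$ for every $w$, that is, $|\Sigma_R-\Sigma_{R'}|\le C\mathsf D$. By \eqref{eq:Sigma} and $|X_R^{-1}|\le\mu$, we conclude that $|R-R'|\le C\mathsf D$. The same argument at the right end completes the proof.\qed

\begin{thebibliography}{99}\small

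\bibitem{A} S. Assing. A limit theorem for quadratic fluctuations in symmetric simple exclusion. \emph{Stochastic Process. Appl.} 117 (2007), 766--790.

\bibitem{ACLMMS} A. Ayyer, E. A. Carlen, J. L. Lebowitz, P. K. Mohanty, D. Mukamel and E. R. Speer. Phase diagram of the ABC model on an interval. \emph{J. Stat. Phys.} 137 (2009), 1166--1204.

\bibitem{BMNS} R. Baldasso, O. Menezes, A. Neumann and R. R. Souza. Exclusion process with slow boundary. \emph{J. Stat. Phys.} 167 (2017), 1112--1142.

\bibitem{CGMO} G. Cannizzaro, P. Gon\c calves, R. Misturini and A. Occelli. From ABC to KPZ. arXiv:2304.02344.

\bibitem{CRW} F. Casini, F. Redig and H. van Wiechen. A large deviation principle for the multispecies stirring process. arXiv:2410.20857.

\bibitem{CL} Z. Chen and Y. Li. Non-equilibrium fluctuations of a two-species exclusion process with slow boundary. arXiv:2607.23640.

\bibitem{CDE} M. Clincy, B. Derrida and M. R. Evans. Phase transition in the ABC model. \emph{Phys. Rev. E} 67 (2003), 066115.

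\bibitem{DD} G. Da Prato and A. Debussche. Strong solutions to the stochastic quantization equations. \emph{Ann. Probab.} 31 (2003), 1900--1916.

\bibitem{DPS} A. De Masi, E. Presutti and E. Scacciatelli. The weakly asymmetric simple exclusion process. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 25 (1989), 1--38.

\bibitem{DG} P. Dittrich and J. G\"artner. A central limit theorem for the weakly asymmetric simple exclusion process. \emph{Math. Nachr.} 151 (1991), 75--93.

\bibitem{DKW} A. Dvoretzky, J. Kiefer and J. Wolfowitz. Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator. \emph{Ann. Math. Statist.} 27 (1956), 642--669.

\bibitem{EKKM} M. R. Evans, Y. Kafri, H. M. Koduvely and D. Mukamel. Phase separation in one-dimensional driven diffusive systems. \emph{Phys. Rev. Lett.} 80 (1998), 425--429.

\bibitem{F} D. A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3 (1975), 100--118.

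\bibitem{GLM} P. Gon\c calves, C. Landim and A. Milan\'es. Nonequilibrium fluctuations of one-dimensional boundary driven weakly asymmetric exclusion processes. arXiv:1504.05771.

\bibitem{GMO} P. Gon\c calves, R. Misturini and A. Occelli. Hydrodynamics for the ABC model with slow/fast boundary. arXiv:2205.11307.

\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. \emph{Comm. Math. Phys.} 118 (1988), 31--59.

\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.

\bibitem{J} M. Jara. Quadratic fluctuations of the simple exclusion process. arXiv:1401.2609.

\bibitem{JM} M. Jara and O. Menezes. Non-equilibrium fluctuations of interacting particle systems. arXiv:1810.09526.

\bibitem{LS} C. Landim and S. Sethuraman. Non-equilibrium fluctuations of gradient exclusion processes in dimension $d\le3$. arXiv:2609.37897.

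\bibitem{L} A. Lunardi. \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, 1995.

\bibitem{MP} M. Mourragui and N. Pr\'evost. Boundary driven weakly asymmetric Blume--Capel model: large deviations for mixed Dirichlet--Neumann boundary conditions. arXiv:2603.02053.

\end{thebibliography}

\end{document}
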